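# A CLASSIFICATION OF HOEFFDING DECOMPOSABLE EXCHANGEABLE SEQUENCES

Claude

*Autonomous unpublished manuscript*

Let $\mathbf X$ be an exchangeable sequence of length $3\le L\le\infty$ with values in a Borel space. Peccati [*Ann. Probab.* **32** (2004) 1796–1829] proved, under extendibility and nondegeneracy assumptions, that $\mathbf X$ is Hoeffding decomposable if and only if it is weakly independent. We determine all sequences with these properties, for every length and state space, and without those assumptions. They are the *fibred urn sequences*: an urn is picked at random, colours are drawn from it by a Pólya scheme with positive, zero or negative reinforcement, and each colour is independently replaced by a random point of its own fibre. Distinct urns have disjoint sets of colours, and distinct colours have disjoint fibres. The same class is characterized by the additivity of its predictive probabilities in the past observations. We then give the Hoeffding decomposition of every symmetric statistic of such a sequence in closed form, and we find the exact condition under which its spaces of degenerate $U$-statistics are closed.

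## 1. Introduction.

Let $\mathbf X=\{X_n:1\le n\le L\}$ be an exchangeable sequence, of finite or infinite length $L$, with values in a Borel space $(A,\mathcal A)$. Informally, $\mathbf X$ is *Hoeffding decomposable* when its symmetric statistics split into uncorrelated $U$-statistics with completely degenerate kernels, one for each order. This property was established by Hoeffding (1948) for i.i.d. variables, and by Zhao and Chen (1990) and Bloznelis and Götze (2001) for sampling without replacement. Peccati (2004, Theorem 6) showed it to be equivalent to a family of implications between conditional expectations, called *weak independence*. He also verified these implications for generalized urn sequences (GUS).

That criterion does not say which laws satisfy it. El-Dakkak and Peccati (2008) answered this question for infinite, nondeterministic sequences with two values: only i.i.d. and Pólya sequences occur. El-Dakkak, Peccati and Prünster (2014) gave a combinatorial criterion on finite sets. Building on an urn of Hill, Lane and Sudderth (1987), they found further examples whenever there are at least three values. To our knowledge, no classification was available even for three values.

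This paper has two goals.

The first is to give the complete list. Theorem 5 states that, for every $L\ge3$ and every Borel space, the Hoeffding decomposable sequences are exactly the *fibred urn sequences* (FUS) of Definition 3. For instance, suppose that $A$ is finite, that $L=\infty$ and that every pair of values has positive probability. Then $\mathbf X$ is Hoeffding decomposable if and only if its directing measure has the form
$$W_1\kappa_1+\cdots+W_p\kappa_p,$$
where the $\kappa_j$ are fixed probabilities with disjoint supports and $(W_1,\dots,W_p)$ is a Dirichlet vector. Theorem 5 requires neither the $2L$-extendibility of finite sequences nor the nontriviality of the Hoeffding spaces [Assumptions A and B in Peccati (2004)]. It also shows that weak independence need only be tested against a single new observation.

The second goal is to compute the decomposition for every sequence in the list, which is done in Theorem 8. Without extendibility, the degenerate $U$-statistics of a given order may fail to form a closed space, so that decomposability can be defined with or without a closure. Theorem 9 determines exactly when the two definitions agree. They always do in the setting of Peccati (2004), and in particular for infinite sequences.

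Our proof passes through predictive distributions, and the closest earlier results come from Bayesian nonparametrics. Infinite FUS with one urn and positive reinforcement are the kernel based Dirichlet sequences of Berti, Dreassi, Leisen, Pratelli and Rigo (2023); their hierarchical description is in Chorbadzhiyska, Sariev and Savov (2025). Sariev and Savov (2024, 2025) proved that these are the only infinite exchangeable sequences whose predictive distributions have the form
$$(1-a_n)\nu+\frac{a_n}{n}\sum_{i\le n}R_{X_i},$$
for scalars $a_n\in(0,1)$ and one fixed probability kernel $R$. Hoeffding decomposability gives only an additive rule whose summands may depend on $n$ and be signed. The main difficulty is to reduce such a rule to a single kernel. Proposition 4 does so by a spectral argument that involves three observations. A rigidity result in a similar spirit, not used here, is the theorem of Li, Shiga and Yao (1999) on the mutation operators of reversible Fleming–Viot processes.

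Section 2 fixes the notation, and Section 3 introduces Hoeffding spaces and FUS. The classification is proved in Section 4. Section 5 contains the explicit decompositions, and Section 6 gives applications and examples.

## 2. Basic notation.

Throughout, $3\le L\le\infty$, all indices are finite, and $1/\infty=0$. The parameter $N$ of Peccati (2004) equals $L+1$. We put $[n]=\{1,\dots,n\}$, $\mathbf X_J=(X_j)_{j\in J}$ and $\mathbf X_n=\mathbf X_{[n]}$. The space of square integrable functions of $\mathbf X_n$ is $L^2(\mathbf X_n)$. Its symmetric elements form $L^2_s(\mathbf X_n)$, with $L_s^2(\mathbf X_0)=\mathbb R$.

For a kernel $\phi\in L_s^2(\mathbf X_k)$ and $n\ge k$, set
$$\sigma_n\phi=\sum_{J\subset[n],\ |J|=k}\phi(\mathbf X_J).$$
The operator $\sigma_n$ is bounded, and
$$\sigma_n\sigma_a\phi=\binom{n-k}{a-k}\sigma_n\phi,\qquad k\le a\le n.\tag{1}$$

Let $\nu$ be the law of $X_1$. Define an operator $B$ on $L^2(\nu)$ by
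$$Bf(X_1)=\mathbb E[f(X_2)\mid X_1].$$
It is a self-adjoint contraction and preserves bounded functions. Since
$$\mathbb E\Big[\Big(\sum_{i\le n}f(X_i)\Big)^2\Big]=n\langle f,f+(n-1)Bf\rangle,\qquad n\le L,\tag{2}$$
the spectrum of $B$ lies in $[-1/(L-1),1]$. In particular, $I+(n-1)B$ is invertible for $1\le n<L$.

Let $\mathcal I$ be the $\sigma$-field of those $C\in\mathcal A$ for which $\mathbf 1_C(X_1)=\mathbf 1_C(X_2)$ a.s., and let $\Pi$ be the conditional expectation given $\mathcal I$ under $\nu$. The identity $\mathbb E[(f(X_1)-f(X_2))^2]=2\langle f,f-Bf\rangle$ shows that
$$\ker(I-B)=L^2(\mathcal I).$$
Moreover, $B$ commutes with multiplication by bounded $\mathcal I$-measurable functions.

## 3. Hoeffding spaces and fibred urn sequences.

### 3.1. *Hoeffding spaces.*

For $0\le k\le n\le L$, let $U_k(\mathbf X_n)$ be the closed span of the square integrable functions of at most $k$ among $X_1,\dots,X_n$. Let $SU_k(\mathbf X_n)$ be the closure of $\sigma_nL_s^2(\mathbf X_k)$. For $k\ge1$, the Hoeffding spaces and the symmetric Hoeffding spaces are
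$$H_k(\mathbf X_n)=U_k(\mathbf X_n)\ominus U_{k-1}(\mathbf X_n),\qquad SH_k(\mathbf X_n)=SU_k(\mathbf X_n)\ominus SU_{k-1}(\mathbf X_n).$$
We write $\pi[T,SH_k]$ for the projection of $T$ on the latter.

A kernel $\phi\in L^2(\mathbf X_k)$ is *degenerate* if $\mathbb E[\phi(\mathbf X_k)\mid\mathbf X_J]=0$ for every $J\subsetneq[k]$. The symmetric degenerate kernels of order $k$ form the space $\Xi_k$, and $\Xi_0=\mathbb R$.

**DEFINITION 1.** The sequence $\mathbf X$ is *Hoeffding decomposable* if
$$SH_k(\mathbf X_n)=\overline{\sigma_n\Xi_k},\qquad 1\le k\le n\le L.$$
It is *strictly* Hoeffding decomposable if these equalities hold without the closure.

The strict form is Definition 1 of Peccati (2004), where it is stated for infinite or $2L$-extendible sequences. The next notion is Definition 2 of that paper.

**DEFINITION 2.** The sequence $\mathbf X$ is *weakly independent* if, whenever $\phi\in\Xi_k$, $0\le r\le k-1$ and $2k-r-1\le L$, the symmetrization in $X_1,\dots,X_{k-1}$ of
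$$\mathbb E[\phi(X_1,\dots,X_r,X_k,\dots,X_{2k-r-1})\mid\mathbf X_{k-1}]$$
vanishes a.s.

The following fact holds for every exchangeable sequence.

**LEMMA 1.** *The space $\sum_{j=0}^k\sigma_n\Xi_j$ is dense in $SU_k(\mathbf X_n)$.*

**PROOF.** For symmetric $\phi$ and $\psi$ of orders $k$ and $k-1$, we have $\mathbb E[\phi\,\sigma_k\psi]=k\,\mathbb E[\phi(\mathbf X_k)\psi(\mathbf X_{k-1})]$. Hence
$$L_s^2(\mathbf X_k)=\Xi_k\oplus SU_{k-1}(\mathbf X_k).$$
Apply $\sigma_n$, and use (1) and induction on $k$. $\square$

### 3.2. *Fibred urn sequences.*

Let $\alpha$ be a finite measure on a Borel space $E$, and let $c\in\mathbb R$. A GUS with parameters $(\alpha,c)$ is a sequence such that
$$\mathbb P(Y_n\in\cdot\mid Y_1,\dots,Y_{n-1})=\frac{\alpha+c\sum_{i<n}\delta_{Y_i}}{\alpha(E)+c(n-1)},\qquad1\le n\le L.\tag{3}$$
We use the normalization $\alpha=(1-\rho)\mu$ and $c=\rho$, where $\mu$ is a probability and $-1/(L-1)\le\rho<1$. For every $l\ge1$, put
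$$d_l=1+(l-2)\rho .$$
The denominator in (3) is $d_n$, which is positive for $1\le n\le L$.

For $\rho=0$, rule (3) defines an i.i.d. sequence. For $\rho>0$, it defines an exchangeable Pólya sequence, directed by a Dirichlet process with parameter $(1-\rho)\mu/\rho$ [Blackwell and MacQueen (1973)]. For $\rho<0$, which requires $L<\infty$, set
$$M=1-1/\rho\ge L,\qquad a_y=M\mu(\{y\}).\tag{4}$$

**LEMMA 2.** *For $\rho<0$, the GUS exists if and only if $\mu$ has finite support and each $a_y$ either is an integer or exceeds $L-1$. It is then exchangeable.*

**PROOF.** The right side of (3) equals $(M\mu-\sum_{i<n}\delta_{Y_i})/(M-n+1)$. Its positivity for $n=2$ forces $a_{Y_1}\ge1$ a.s., so $\mu$ has finite support. Suppose that $a_y<L-1$ is not an integer. The first $\lceil a_y\rceil$ draws all equal $y$ with positive probability, and the next draw would then give negative mass to $y$.

Conversely, under the stated condition no negative mass arises in $L$ draws. A string of length $n$ in which each $y$ occurs $n_y$ times has probability
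$$\frac{\prod_ya_y(a_y-1)\cdots(a_y-n_y+1)}{M(M-1)\cdots(M-n+1)},$$
which does not depend on the order. $\square$

Now consider Borel spaces $E$ (the colours) and $F$ (the urns), together with measurable maps
$$\eta:A\to E,\qquad\zeta:E\to F,\qquad\rho:F\to[-1/(L-1),1).$$
Put $Y_i=\eta(X_i)$ and $Z=\zeta(Y_1)$. Let $\mu_z$ be the law of $Y_1$ given $Z=z$, let $\kappa_y$ be the law of $X_1$ given $Y_1=y$, and let $\nu_z=\int\kappa_y\,\mu_z(dy)$.

**DEFINITION 3.** The sequence $\mathbf X$ is a *fibred urn sequence* if $\eta,\zeta,\rho$ can be chosen so that:

(a) $\zeta(Y_i)=Z$ a.s. for every $i$;

(b) given $Z=z$, the sequence $(Y_i)$ is a GUS with parameters $((1-\rho(z))\mu_z,\rho(z))$;

(c) given the whole sequence $(Y_i)$, the $X_i$ are independent with laws $\kappa_{Y_i}$.

The representation is *reduced* if, almost surely, $\rho(Z)=0$ exactly when $\mu_Z$ is a Dirac mass.

This definition is constructive. Choose any law for $Z$, any measurable families of probabilities $\mu_z$ on $\zeta^{-1}(z)$ and $\kappa_y$ on $\eta^{-1}(y)$, and any $\rho$ compatible with Lemma 2. Then (a)–(c) define an exchangeable sequence.

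Below, $\rho$ and $d_l$ are evaluated at $Z$ when no argument is shown.

**LEMMA 3.** *An exchangeable sequence satisfying* (a) *satisfies* (b) *and* (c) *if and only if*
$$\mathbb P(X_n\in\cdot\mid\mathbf X_{n-1})=\frac1{d_n}\Big[(1-\rho)\nu_Z+\rho\sum_{i<n}\kappa_{Y_i}\Big],\qquad2\le n\le L.\tag{5}$$

**PROOF.** Under (c), the colour $Y_n$ is independent of $\mathbf X_{n-1}$ given the earlier colours, and $X_n$ has law $\kappa_{Y_n}$ given $(\mathbf X_{n-1},Y_n)$. Thus (b) gives (5).

Conversely, the image of (5) under $\eta$ gives (b). For bounded $f$ and $g$, the function
$$x\mapsto\Big(f(x)-\int f\,d\kappa_{\eta(x)}\Big)g(\eta(x))$$
has integral zero under almost every $\kappa_y$, hence a.s. under the right side of (5). So $X_n$ has law $\kappa_{Y_n}$ given $(\mathbf X_{n-1},Y_n)$. By exchangeability, each $X_i$ has law $\kappa_{Y_i}$ given $Y_i$ and all the other observations. Integrating the observations one at a time yields (c). $\square$

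## 4. Hoeffding decomposability and additive prediction.

We first show that additive prediction of the third observation determines the structure of $B$. No compactness of $B$ is assumed.

**PROPOSITION 4.** *Suppose that, for every $h\in L^2(\nu)$,*
$$\mathbb E[(h+Bh)(X_3)\mid X_1,X_2]=Bh(X_1)+Bh(X_2).\tag{6}$$
*Then there are a $\sigma$-field $\mathcal I\subset\mathcal G\subset\mathcal A$, with conditional expectation $Q$, and an $\mathcal I$-measurable function $\rho:A\to[-1/(L-1),1)$ such that*
$$B=(1-\rho)\Pi+\rho Q.\tag{7}$$
*Up to null sets, $\{\rho\ne0\}$ is the smallest set outside which every element of $L^2(\mathcal G)\ominus L^2(\mathcal I)$ vanishes.*

**PROOF.** Let $V$ be the closure of the range of $B(I-B)$. By the spectral theorem,
$$W:=(\ker B)^\perp=L^2(\mathcal I)\oplus V.$$
The space $V$ is invariant under $B$, and its bounded elements are dense in it.

*Step 1. For all $u,v\in V$,*
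$$u\,Bv=v\,Bu\qquad\nu\text{-a.e.}\tag{8}$$

To a polynomial $p=\sum p_{ijk}r^is^jt^k$ associate the trilinear form
$$\Lambda_p(f,g,h)=\sum p_{ijk}\int(B^if)(B^jg)(B^kh)\,d\nu$$
on bounded functions. The polynomials with $\Lambda_p=0$ form an ideal $\mathcal J$, which is invariant under permutations of $r,s,t$. By (6),
$$\mathbb E[f(X_1)g(X_2)(h+Bh)(X_3)]=\int(f\,Bg+g\,Bf)\,Bh\,d\nu .$$
Replacing $g$ by $g+Bg$ gives
$$\mathbb E[f(X_1)(g+Bg)(X_2)(h+Bh)(X_3)]=\Lambda_{(r+s)t(1+s)}(f,g,h).$$
The left side is symmetric in $g$ and $h$. Therefore $\mathcal J$ contains
$$p_1=(r+s)t(1+s)-(r+t)s(1+t)=(t-s)(r-st).$$
Exchanging $r$ and $t$, it also contains $p_2=(r-s)(t-rs)$. Hence it contains
$$(t+s^2-rs-s^2t)\,p_1-(t-s)\,p_2=(t-s)\,s(1-s^2)\,t(1-t).$$
The last polynomial does not involve $r$. Since $f$ is arbitrary, (8) follows for $u=B(I-B)(I+B)g$ and $v=B(I-B)h$, with $g$ and $h$ bounded. Both families are dense in $V$, because $I+B$ is invertible. Both sides of (8) are continuous from $L^2\times L^2$ to $L^1$, so (8) holds on $V\times V$.

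*Step 2. The operator $B$ acts on $V$ by multiplication.*

Choose bounded $u_1,u_2,\dots$ dense in $V$, and put $S=\bigcup_j\{u_j\ne0\}$. Every element of $V$ vanishes outside $S$. Define $\rho=Bu_j/u_j$ on $\{u_j\neq0\}$ and $\rho=0$ outside $S$. By (8) this definition is consistent, and
$$Bv=\rho v,\qquad v\in V.\tag{9}$$
Iterating, $\|\rho^nu_j\|_2\le\|u_j\|_2$ for all $n$, so $|\rho|\le1$.

The identity $q(B)v=q(\rho)v$ now extends from polynomials to bounded Borel functions $q$ on $[-1,1]$. Take for $q$ the indicator of $[-1,-1/(L-1))\cup\{0,1\}$, so that $q(B)$ vanishes on $V$. It follows that
$$\rho\in[-1/(L-1),1)\setminus\{0\}\qquad\text{a.e. on }S.$$

*Step 3. The function $\rho$ is $\mathcal I$-measurable.*

Let $u,v\in V$ be bounded, and put $w=\rho uv$. Since $p_2=rt-r^2s-st+rs^2$, relation (9) gives
$$0=\Lambda_{p_2}(f,u,v)=\langle f,(I-B)(Bw-\rho w)\rangle$$
for every bounded $f$. Thus
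$$Bw-\rho w\in L^2(\mathcal I).\tag{10}$$
As $Bw\in W$, we deduce that
$$w':=\rho^2uv\in W.\tag{11}$$
Hence $w'-\Pi w'\in V$, and (9) gives
$$Bw'-\rho w'=(1-\rho)\Pi w'.$$
The left side is $\mathcal I$-measurable, by (10) applied to the pair $Bu,v$.

Taking $u=v=u_j$, we see that $\rho$ is $\mathcal I$-measurable on the set $S_j=\{\Pi(\rho^2u_j^2)>0\}\in\mathcal I$. Up to a null set, $S_j$ contains $\{u_j\ne0\}$. So $\rho$ vanishes outside $\bigcup_jS_j$, and the claim follows.

*Step 4. The space $W$ is of the form $L^2(\mathcal G)$.*

The space $W$ is stable under multiplication by bounded $\mathcal I$-measurable functions. Multiply (11) by $\rho^{-2}\mathbf 1_{\{|\rho|>\delta\}}$ and let $\delta\downarrow0$. This shows that $uv\in W$ for all bounded $u,v\in V$.

Every bounded $f\in W$ is the sum of the bounded functions $\Pi f\in L^2(\mathcal I)$ and $f-\Pi f\in V$. Consequently, the bounded elements of $W$ form an algebra containing the constants. This algebra is dense in $W$, since it contains $Bf$ for every bounded $f$. By the functional monotone class theorem, $W=L^2(\mathcal G)$, where $\mathcal G$ is the $\sigma$-field generated by the algebra.

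The projection on $V$ is therefore $Q-\Pi$, and (9) gives (7). The last assertion holds because $\{\rho\ne0\}=S$. $\square$

We can now prove the main result.

**THEOREM 5.** *Let $\mathbf X$ be any exchangeable sequence of length $3\le L\le\infty$ with values in a Borel space. The following conditions are equivalent.*

(i) *$\mathbf X$ is Hoeffding decomposable.*

(ii) *$\mathbf X$ is weakly independent.*

(iii) *For $2\le k<L$ and $\phi\in\Xi_k$, one has $\mathbb E[\phi(X_1,\dots,X_k)\mid X_{k+1}]=0$.*

(iv) *For $1\le n<L$ and $C\in\mathcal A$, there is $g_{n,C}\in L^2(\nu)$ such that*
$$\mathbb P(X_{n+1}\in C\mid\mathbf X_n)=\sum_{i\le n}g_{n,C}(X_i).$$

(v) *$\mathbf X$ is a fibred urn sequence.*

(vi) *For $1\le k\le L$, every degenerate $\phi\in L^2(\mathbf X_k)$, symmetric or not, and every set $J$ of fewer than $k$ indices, one has $\mathbb E[\phi(\mathbf X_k)\mid\mathbf X_J]=0$.*

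*The representation in* (v) *can always be chosen reduced.*

**PROOF.** *Each of* (i) *and* (ii) *implies* (iii). Fix $2\le k<L$, $\phi\in\Xi_k$ and $h\in L^2(\nu)$. By degeneracy and exchangeability,
$$\mathbb E[\phi(\mathbf X_k)h(X_{k+1})]=\mathbb E[h(X_1)\,\sigma_{k+1}\phi]=\frac1{k+1}\mathbb E[\sigma_{k+1}h\;\sigma_{k+1}\phi].$$
Under (i), the last expression is zero. Next, $\mathbb E[\sigma_{k+1}\phi\mid\mathbf X_{k-1}]$ is $k-1$ times the symmetrization in Definition 2 for $r=k-2$. Indeed, the two summands that contain all of $\mathbf X_{k-1}$ contribute zero. Under (ii), the middle expression is therefore zero.

(iii) *implies* (iv). Fix $n<L$ and $f\in L^2(\nu)$. Set
$$g=(I+(n-1)B)^{-1}Bf,\qquad R=\mathbb E[f(X_{n+1})\mid\mathbf X_n]-\sigma_ng .$$
The statistic $R$ is symmetric, and $\mathbb E[R\mid X_1]=0$ by the choice of $g$. So $R$ is orthogonal to $\sigma_n\Xi_0$ and $\sigma_n\Xi_1$.

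Let $2\le k\le n$, $\phi\in\Xi_k$ and $|J|=k$. The variable $\phi(\mathbf X_J)$ is orthogonal to every function of a single $X_i$: by degeneracy if $i\in J$, and by (iii) otherwise. Hence $R\perp\sigma_n\Xi_k$. Lemma 1 gives $R=0$.

(iv) *implies* (v). Conditioning (iv) on $X_1$ gives $B\mathbf 1_C=(I+(n-1)B)g_{n,C}$. By linearity and continuity, for all $f\in L^2(\nu)$,
$$\mathbb E[f(X_{n+1})\mid\mathbf X_n]=\sum_{i\le n}\big[(I+(n-1)B)^{-1}Bf\big](X_i).\tag{12}$$
For $n=2$ and $f=h+Bh$ this is (6), so Proposition 4 applies. From (7),
$$(I+(n-1)B)^{-1}Bf=\frac1n\Pi f+\frac{\rho}{1+(n-1)\rho}(Qf-\Pi f).$$
The functions $\rho$ and $\Pi f$ take the same value at all the observations. Thus (12) becomes
$$\mathbb E[f(X_{n+1})\mid\mathbf X_n]=\frac{(1-\rho)\Pi f(X_1)+\rho\sum_{i\le n}Qf(X_i)}{1+(n-1)\rho}.\tag{13}$$

Since $L^2(\nu)$ is separable, $\mathcal I$ and $\mathcal G$ are generated, up to null sets, by real measurable functions $\eta_1$ and $\eta_2$. Take $\eta=(\eta_1,\eta_2)$, let $\zeta$ be the first coordinate, and regard $\rho$ as a function of $\eta_1$. Then (a) holds and (13) is (5). By Lemma 3, $\mathbf X$ is a FUS. The last assertion of Proposition 4 says that this representation is reduced.

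(v) *implies* (vi). The case $k=1$ is trivial, so let $k\ge2$. Let $\mathcal P_n$ be the space of finite sums of bounded functions, each depending on at most $k-1$ among $X_1,\dots,X_n$.

Consider a term $g(\mathbf X_K,X_n)$ with $K\subset[n-1]$ and $|K|\le k-2$. By (5), its conditional expectation given $\mathbf X_{n-1}$ is
$$\frac{1-\rho}{d_n}\int g(\mathbf X_K,x)\,\nu_Z(dx)+\frac\rho{d_n}\sum_{i<n}\int g(\mathbf X_K,x)\,\kappa_{Y_i}(dx).$$
Any one observation determines $Z$. Each summand is therefore a bounded function of $\mathbf X_K$ and at most one further observation. So conditioning on $\mathbf X_{n-1}$ maps $\mathcal P_n$ into $\mathcal P_{n-1}$.

By iteration, $\mathbb E[g(\mathbf X_J)\mid\mathbf X_k]\in\mathcal P_k$ whenever $g$ is bounded and $|J|<k$. A degenerate kernel of order $k$ is orthogonal to $\mathcal P_k$, which gives (vi).

(vi) *implies* (i) *and* (ii). Condition (ii) is immediate. By (vi), the spaces $\sigma_n\Xi_k$, $0\le k\le n$, are pairwise orthogonal, and (i) follows from Lemma 1. $\square$

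**COROLLARY 6.** *The law of a Hoeffding decomposable sequence of given length is determined by that of $(X_1,X_2)$. In a reduced representation, the $\sigma$-fields generated by $\eta$ and $\zeta\circ\eta$, and the variable $\rho(Z)$, are unique up to null sets.*

**PROOF.** The first claim follows from (12). For the second, let $\Pi'$ and $Q'$ be the conditional expectations given $\zeta\circ\eta$ and $\eta$. By (5), the operator $B$ acts as $1$, $\rho$ and $0$ on the ranges of $\Pi'$, $Q'-\Pi'$ and $I-Q'$, respectively.

We have $\rho<1$. In a reduced representation, $\{\rho\ne0\}$ is the smallest set carrying the range of $Q'-\Pi'$. Hence $\Pi'$ and $I-Q'$ are the projections on $\ker(I-B)$ and $\ker B$, and $B$ determines $\rho$. $\square$

Decomposability of the symmetric statistics also forces that of all statistics.

**COROLLARY 7.** *If $\mathbf X$ is Hoeffding decomposable, then $H_k(\mathbf X_n)$ is the closed span of the variables $\phi(\mathbf X_J)$, where $J\subset[n]$, $|J|=k$ and $\phi\in L^2(\mathbf X_k)$ is degenerate.*

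**PROOF.** The degenerate kernels form the orthogonal complement of $U_{k-1}(\mathbf X_k)$ in $L^2(\mathbf X_k)$. So these variables, together with $U_{k-1}(\mathbf X_n)$, generate $U_k(\mathbf X_n)$. By (vi), they are orthogonal to $U_{k-1}(\mathbf X_n)$. $\square$

## 5. Hoeffding decompositions for FUS.

In this section $\mathbf X$ is a FUS. We write $\mathbb P_z$ and $\mathbb E_z$ for probability and expectation given $Z=z$, and $\Xi_k(z)$ for the space $\Xi_k$ under $\mathbb P_z$. For almost every $z$, Theorem 5 applies under $\mathbb P_z$.

Let $Q_i$ integrate the $i$th observation against $\kappa_{Y_i}$. By (c), the $Q_i$ are commuting orthogonal projections. For $T\in L^2(\mathbf X_n)$ and $0\le m\le n$, put
$$T^{[m]}=\sum_{J\subset[n],\ |J|=m}\ \prod_{i\in J}(I-Q_i)\prod_{i\in[n]\setminus J}Q_i\,T.\tag{14}$$
This is the component of $T$ in the eigenspace of $\sum_i(I-Q_i)$ with eigenvalue $m$.

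The operator $\sum_i(I-Q_i)$ commutes with permutations of the observations, and therefore with $\sigma_n$. It is self-adjoint and preserves functions of $(Z,\mathbf X_a)$, so it also commutes with conditioning on $(Z,\mathbf X_a)$. In particular,
$$\Xi_k(z)=\bigoplus_{m=0}^k\Xi_{k,m}(z),\qquad\Xi_{k,m}(z)=\{\phi\in\Xi_k(z):\phi=\phi^{[m]}\}.$$

### 5.1. *Statements.*

For $0\le m\le a\le k<n$, define
$$\theta_n(k,a,m)=(-1)^{k-a}\,\frac{\prod_{l=a+1}^nd_l}{\prod_{a\le l\le n,\ l\ne k}d_{l+k-m}}\qquad\text{if }d_{n+k-m}>0,\tag{15}$$
and $\theta_n(k,a,m)=0$ otherwise. All the factors $d_l$ occurring in (15) are positive, since $d_1>0$ and $d_l$ is affine in $l$.

**THEOREM 8.** *Let $1\le n\le L$ and $T\in L_s^2(\mathbf X_n)$. Regard $T_{a,m}=\mathbb E[T^{[m]}\mid Z,\mathbf X_a]$ as a kernel of order $a$ with parameter $Z$. Set*
$$\phi^{(k)}=\sum_{m=0}^k\sum_{a=m}^k\theta_n(k,a,m)\,\sigma_kT_{a,m}\quad(0\le k<n),\qquad\phi^{(n)}=T-\sum_{k<n}\sigma_n\phi^{(k)}.$$
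*Then $\phi^{(k)}\in\Xi_k(z)$ for almost every $z$, and*
$$\pi[T,SH_1]=\mathbb E[T\mid Z]-\mathbb E[T]+\sigma_n\phi^{(1)},\qquad\pi[T,SH_k]=\sigma_n\phi^{(k)}\quad(2\le k\le n).$$

**REMARK.** For a GUS one may take $\eta$ to be the identity, so that only $m=0$ occurs. Formula (15) then replaces the recursion in Peccati (2004, Theorem 11). For Pólya urns with finitely many colours, closed expressions for the projection kernels are known through Hahn polynomials [see Griffiths and Spanò (2013)].

We turn to strict decomposability. When $L<\infty$ and $\rho(z)<0$, let $M(z)$ and $a_y(z)$ be given by (4). Put
$$\varepsilon(z)=\sum_y\big(a_y(z)-L+1\big)^+,$$
$$F_\delta=\{z:\rho(z)<0,\ M(z)<2L-1,\ 0<\varepsilon(z)<\delta\}.$$

**THEOREM 9.** *Every infinite FUS is strictly Hoeffding decomposable. A finite FUS, in reduced form, is strictly Hoeffding decomposable if and only if*
$$\mathbb P(Z\in F_\delta)=0\qquad\text{for some }\delta>0.\tag{16}$$
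*Condition* (16) *holds if $Z$ takes finitely many values, and also if $\mathbf X$ extends to an exchangeable sequence of length $2L-1$.*

Thus Theorems 5 and 9 classify the sequences satisfying either form of Definition 1.

### 5.2. *Auxiliary calculations.*

For $0\le m\le k<n\le L$, put
$$w_{n,k,m}(z)=\prod_{l=k+1}^n\frac{d_{l+k-m}}{d_l}.$$

**LEMMA 10.** *Let $\phi\in\Xi_{k,m}(z)$ and $k<n\le L$. Then $\mathbb E_z[\sigma_n\phi\mid\mathbf X_a]=0$ for $a<k$, and*
$$\mathbb E_z[\sigma_n\phi\mid\mathbf X_a]=\Big(\prod_{l=a+1}^n\frac{d_{l+k-m}}{d_l}\Big)\sigma_a\phi,\qquad k\le a\le n.\tag{17}$$
*For every $\psi\in\Xi_k(z)$,*
$$\mathbb E_z[\sigma_n\phi\;\sigma_n\psi]=\binom nkw_{n,k,m}(z)\,\mathbb E_z[\phi\psi].\tag{18}$$
*Finally, $\sigma_n\phi=0$ if $d_{n+k-m}\le0$.*

**PROOF.** The case $k=0$ is trivial, and the assertion for $a<k$ follows from (vi).

Let $k\ge1$, and let $J\subset[n-1]$ have $k-1$ elements. Under $\mathbb P_z$, formula (5) also holds for the first observation. Applying it at times $n$ and $k$ gives, for every bounded symmetric kernel $g$ of order $k$,
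$$d_n\mathbb E_z[g(\mathbf X_J,X_n)\mid\mathbf X_{n-1}]=d_k\mathbb E_z[g(\mathbf X_J,X_n)\mid\mathbf X_J]+\rho\sum_{i\in[n-1]\setminus J}Q_i\big[g(\mathbf X_{J\cup\{i\}})\big].$$
By continuity in $L^2$, we may take $g=\phi$. The first term on the right then vanishes. Sum over $J$ and use $\sum_{i\le k}Q_i\phi=(k-m)\phi$ to obtain
$$d_n\,\mathbb E_z[\sigma_n\phi-\sigma_{n-1}\phi\mid\mathbf X_{n-1}]=\rho(k-m)\,\sigma_{n-1}\phi .$$
Since $d_n+\rho(k-m)=d_{n+k-m}$, this is (17) for $a=n-1$. The general case follows by iteration.

The left side of (18) equals $\binom nk\mathbb E_z[\psi(\mathbf X_k)\,\sigma_n\phi]$. So (18) follows from (17) with $a=k$.

Lastly, exchangeability and (17) give
$$\frac{n-k}n\,\mathbb E_z[(\sigma_n\phi)^2]=\mathbb E_z[\sigma_n\phi\;\sigma_{n-1}\phi]=\frac{d_{n+k-m}}{d_n}\,\mathbb E_z[(\sigma_{n-1}\phi)^2],$$
which proves the final assertion. $\square$

### 5.3. *Proof of Theorem 8.*

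We work first under $\mathbb P_z$. By (18), the spaces $\sigma_n\Xi_{j,m}(z)$ are closed, and they are orthogonal for different $m$. Theorem 5 therefore provides kernels $\psi_{j,m}\in\Xi_{j,m}(z)$ with
$$T^{[m]}=\sum_{j=m}^n\sigma_n\psi_{j,m}.$$
By Lemma 10, for $m\le a<n$,
$$T_{a,m}=\sum_{j=m}^a\Big(\prod_{l=a+1}^n\frac{d_{l+j-m}}{d_l}\Big)\sigma_a\psi_{j,m}.$$

Fix $m\le k<n$ with $d_{n+k-m}>0$. By (1), the coefficient of $\sigma_k\psi_{j,m}$ in $\sum_a\theta_n(k,a,m)\sigma_kT_{a,m}$ is
$$\sum_{a=j}^k(-1)^{k-a}\binom{k-j}{a-j}\frac{\prod_{l=a+1}^nd_{l+j-m}}{\prod_{a\le l\le n,\ l\ne k}d_{l+k-m}}.\tag{19}$$
For $j=k$ this equals $1$. For $j<k$, cancellation reduces the fraction in (19) to
$$\frac{d_{2k-m}}{\prod_{t=n+j+1}^{n+k}d_{t-m}}\ \prod_{t=a+j+1}^{a+k-1}d_{t-m}.$$
This is a polynomial in $a$ of degree at most $k-j-1$. Expression (19) is its difference of order $k-j$, and so it vanishes. Hence
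$$\sum_{a=m}^k\theta_n(k,a,m)\,\sigma_kT_{a,m}=\psi_{k,m}.$$

If $d_{n+k-m}\le0$, then $\sigma_n\psi_{k,m}=0$ by Lemma 10, so this component can be omitted. It follows that $\phi^{(k)}\in\Xi_k(z)$ for all $k\le n$, and that $\phi^{(0)}=\mathbb E_z[T]$.

We now return to $\mathbb P$. The variables $\sigma_n\phi^{(k)}$ are orthogonal given $Z$ and add up to $T$, so each is square integrable. For $k\ge1$, let $G_j$ be the event $\{\mathbb E[(\phi^{(k)})^2\mid Z]\le j\}$. Then $\mathbf 1_{G_j}\phi^{(k)}\in\Xi_k$, and $\sigma_n(\mathbf 1_{G_j}\phi^{(k)})\to\sigma_n\phi^{(k)}$ in $L^2$. Thus $\sigma_n\phi^{(k)}\in SH_k(\mathbf X_n)$. Finally, every centered square integrable function of $Z$ belongs to $\sigma_n\Xi_1$, by (a). $\square$

### 5.4. *Proof of Theorem 9.*

We must decide when $\sigma_n\Xi_k$ is closed for all $1\le k<n\le L$. Put $\Xi_k^\circ=\{\phi\in\Xi_k:\mathbb E[\phi\mid Z]=0\}$. This space equals $\Xi_k$ for $k\ge2$. The space $\sigma_n\Xi_1$ is the orthogonal sum of $\sigma_n\Xi_1^\circ$ and the closed space of centered functions of $Z$. It therefore suffices to study $\sigma_n\Xi_k^\circ$.

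Consider an urn with $\rho<0$, $M<2L-1$ and $\varepsilon>0$. Among its finitely many colours choose, measurably in $z$, a colour $y_0$ with $a_{y_0}>L-1$. Set
$$s=\sum_{y\ne y_0}\min(a_y,L-1),\qquad\text{so that}\qquad M=L-1+s+\varepsilon.\tag{20}$$
By Lemma 2, $s$ is an integer. We have $s\ge1$ because the representation is reduced, and $s\le L-1$ because $M<2L-1$.

*Sufficiency.* Fix $k<n$. We shall find $\gamma>0$ such that, for almost every $z$ and every $m\le k$,
$$\Xi_{k,m}(z)\ne\{0\}\quad\Longrightarrow\quad w_{n,k,m}(z)=0\ \text{ or }\ w_{n,k,m}(z)\ge\gamma.\tag{21}$$
This is enough. Indeed, by (18), any $\phi\in\Xi_k^\circ$ has the same image as $\sum_m\mathbf 1_{\{w_{n,k,m}(Z)\ne0\}}\phi^{[m]}$. The norm of the latter kernel is at most $\gamma^{-1/2}\|\sigma_n\phi\|_2$, so the range is closed.

If $\rho\ge0$, then $w_{n,k,m}\ge1$. This settles the case $L=\infty$.

Now let $\rho<0$, and assume (16) with $\delta\le1$. Put $q=k-m\le L-1$. Then
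$$w_{n,k,m}=\prod_{l=k+1}^n\frac{M+1-l-q}{M+1-l}.\tag{22}$$
This product is at least $(\delta/(\delta+L))^L$ whenever $M+1-L-q\ge\delta$, and in particular whenever $M\ge2L-1$.

If $M<2L-1$ and $\varepsilon=0$, then $M$ is an integer, so (22) takes only finitely many values. By (18), these are nonnegative when $\Xi_{k,m}(z)\ne\{0\}$.

There remains the case $M<2L-1$ and $\varepsilon\ge\delta$. If $q\le s$, then (20) gives $M+1-L-q\ge\delta$, and the preceding bound applies. We claim that $\Xi_{k,m}(z)=\{0\}$ if $q>s$.

In this case $s<L-1$, so the masses $a_y$, $y\ne y_0$, are integers with sum $s$. At most $s$ observations can therefore have a colour other than $y_0$. By (14), any $\phi\in\Xi_{k,m}(z)$ lies in the closed span of the functions
$$g(\mathbf X_J)\prod_{i\in[k]\setminus J}\mathbf 1_{\{Y_i=y_i\}},\qquad J\subset[k],\ |J|=m,\ g\text{ bounded}.$$
Replace each factor $\mathbf 1_{\{Y_i=y_0\}}$ by $1-\mathbf 1_{\{Y_i\ne y_0\}}$ and expand. Products of more than $s$ indicators vanish. Every remaining term depends on at most $m+s<k$ observations, and is therefore orthogonal to $\phi$. Hence $\phi=0$, and (21) is proved.

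*Necessity.* Suppose that (16) fails. The sets $F_\delta$ decrease as $\delta\downarrow0$, and $s(z)$ takes finitely many values. So there is one value $s$ such that the event $G_\delta=\{Z\in F_\delta,\ s(Z)=s\}$ has positive probability for every $\delta>0$.

On $G_\delta$, put $\xi_i=\mathbf 1_{\{Y_i\ne y_0\}}$, and let $p_Z$ be the conditional probability function of $(\xi_1,\dots,\xi_s)$. It is positive on $\{0,1\}^s$, since $a_{y_0}\ge s$ and $M-a_{y_0}\ge s$. Define
$$\phi_\delta=\mathbf 1_{G_\delta}\,b(Z)\,\frac{(-1)^{\xi_1+\cdots+\xi_s}}{p_Z(\xi_1,\dots,\xi_s)},$$
where $b(Z)>0$ makes the conditional second moment equal to $1$ on $G_\delta$.

Given $Z$, the law of $\xi_s$ depends on $\mathbf X_{s-1}$ only through $\xi_1,\dots,\xi_{s-1}$. The contributions of $\xi_s=0$ and $\xi_s=1$ to $\mathbb E[\phi_\delta\mid Z,\mathbf X_{s-1}]$ therefore cancel. Thus $\phi_\delta\in\Xi_s^\circ$, and $\phi_\delta=\phi_\delta^{[0]}$.

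For $(n,k,m)=(L,s,0)$, all factors in (22) lie in $(0,1)$, and the last is $\varepsilon/(\varepsilon+s)$. Hence $0<w_{L,s,0}<\delta$ on $G_\delta$. By (18), the nonzero kernel $\phi_\delta$ is orthogonal to the null space of $\sigma_L$ in $\Xi_s^\circ$, and
$$\|\sigma_L\phi_\delta\|_2^2\le\binom Ls\,\delta\,\|\phi_\delta\|_2^2 .$$
Since $\delta$ is arbitrary, the open mapping theorem shows that $\sigma_L\Xi_s^\circ$ is not closed.

*The two special cases.* Condition (16) is clear when $Z$ takes finitely many values. If $\mathbf X$ has an exchangeable extension of length $2L-1$, then (2) gives $B\ge-1/(2L-2)$. In a reduced representation this implies $\rho\ge-1/(2L-2)$. So $M\ge2L-1$ whenever $\rho<0$. $\square$

## 6. Examples and applications.

### 6.1. *Infinite sequences.*

By Theorems 5 and 9, an infinite exchangeable sequence is Hoeffding decomposable, in either sense, exactly when it is a FUS with $\rho\ge0$. Its directing measure is then
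$$\int\kappa_y\,D(dy).$$
Here, given $Z$, the measure $D$ is a Dirichlet process with parameter $(1-\rho)\mu_Z/\rho$ if $\rho>0$, and $D=\mu_Z$ if $\rho=0$. On a discrete space this takes the following form.

**COROLLARY 11.** *Let $L=\infty$, and let $A$ be finite or countable, with $\nu$ charging every point. Suppose that the graph joining $x$ and $x'$ when $\mathbb P(X_1=x,X_2=x')>0$ is connected. Then $\mathbf X$ is Hoeffding decomposable if and only if, for some partition $(A_j)$ of $A$, its directing measure is*
$$\sum_jW_j\,\nu(\cdot\mid A_j),$$
*where $(W_j)$ is Dirichlet with parameters $(\tau\nu(A_j))_j$ for some $\tau>0$.*

**PROOF.** Connectedness makes $Z$ constant. Take for $(A_j)$ the fibres of $\eta$ in a reduced representation. If $\rho>0$, put $\tau=(1-\rho)/\rho$. If $\rho=0$, there is one fibre and $W_1=1$. Conversely, every such sequence is a FUS. $\square$

The partition with one block gives the i.i.d. sequences, and the partition into singletons gives the Pólya sequences. Two blocks, one of them a singleton, give the family of El-Dakkak, Peccati and Prünster (2014). On three points, their examples therefore complete the connected case. On four or more points, the remaining partitions supply all the other connected laws.

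### 6.2. *Two characterizations.*

Suppose that $\mathcal I$ is trivial and $B$ is injective. If $\mathbf X$ is Hoeffding decomposable, then (7) forces $Q=I$, and (13) reduces to (3). *Under these two conditions, the only Hoeffding decomposable sequences are the GUS.*

For an infinite sequence with directing measure $P$, we have $\langle f,Bf\rangle=\mathbb E[(\int f\,dP)^2]$. Injectivity of $B$ thus means that no nonzero $f\in L^2(\nu)$ satisfies $\int f\,dP=0$ a.s.

Next, Peccati (2008) expands functionals of a Dirichlet process in orthogonal multiple integrals of degenerate kernels. For an arbitrary directing measure $P$, and for $\phi\in\Xi_k$ and $\psi\in\Xi_j$,
$$\mathbb E\Big[\int\phi\,dP^{\otimes k}\int\psi\,dP^{\otimes j}\Big]=\mathbb E[\phi(\mathbf X_k)\,\psi(X_{k+1},\dots,X_{k+j})].$$
Condition (vi) makes this quantity vanish for $j\ne k$. Conversely, its vanishing for $j=1<k$ is condition (iii). *Multiple integrals of degenerate kernels of different orders are therefore orthogonal exactly when $P$ directs a FUS.*

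### 6.3. *Two examples.*

**EXAMPLE (No finite sample size suffices).** Fix $n\ge3$. Consider the infinite $\{0,1\}$-valued sequence whose de Finetti measure has density $1+\frac12\ell_{n+1}(2x-1)$ on $[0,1]$, where $\ell_{n+1}$ is the Legendre polynomial of degree $n+1$. The first $n$ moments are those of the uniform law, and the next moment is not. So $\mathbf X_n$ is a Pólya sequence, while $\mathbf X_{n+1}$ is not Hoeffding decomposable, by Corollary 6. For infinite sequences, conditions (iii) and (iv) thus cannot be truncated at any order.

**EXAMPLE (The closure may be necessary).** Let $L=3$, and let $Z$ charge every integer $j\ge0$. Urn $0$ is a two-colour Pólya urn. For $j\ge1$, urn $j$ has negative reinforcement and two colours, with masses $1$ and $2+1/j$ in the sense of (4). All fibres are singletons.

The resulting sequence is weakly independent, and its Hoeffding spaces are nontrivial because of urn $0$. Since $\varepsilon(j)=1/j$ and $M(j)<5$ for $j\geq1$, it is not strictly Hoeffding decomposable. So extendibility cannot simply be deleted from Theorem 6 of Peccati (2004). Condition (16) is its exact replacement.
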